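# Finite sequences, finite sets, and the order of seven cardinals in ZF

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZF that $\mathfrak m^2\le[\mathfrak m]^2$ implies $\operatorname{seq}(\mathfrak m)\le\operatorname{fin}(\mathfrak m)$ for infinite $\mathfrak m$. This refutes the one ordering left open by Halbeisen, Plati, Schumacher and Shelah. We then extend the pairwise comparison of Halbeisen and Shelah to a simultaneous comparison of seven cardinals. Exactly seven strict orderings are consistent. With ties allowed, 39 orderings are consistent, one remains undecided, and all others are refutable.

## 1. Introduction

For an infinite cardinal $\mathfrak m=|A|$ put
$$U=[\mathfrak m]^2,\quad Q=\mathfrak m^2,\quad F=\operatorname{fin}(\mathfrak m),\quad I=\operatorname{seq}^{1\text{-}1}(\mathfrak m),\quad S=\operatorname{seq}(\mathfrak m),\quad P=2^{\mathfrak m}.$$
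These count the two-element subsets, ordered pairs, finite subsets, finite injective sequences, finite sequences, and all subsets of $A$.

**Previous results.** Halbeisen and Shelah [2], building on [1], determined the consistent relations between any two of $\mathfrak m,F,I,S,P$, and the four possible orderings of $I,S,P$. They also showed that $Q<U$ is consistent. Halbeisen [3] strengthened this to $S<U$.

The strongest simultaneous result known to me is due to Halbeisen, Plati, Schumacher and Shelah [4]. Of the six strict orderings of $U,Q,F,I$ compatible with $U\le F$ and $Q\le I$, they proved five consistent. They left open their "Diagram C",
$$Q<U<F<I.$$

**New results.**

**Theorem A (ZF).** Let $\mathfrak m$ be infinite. If $\mathfrak m^2\le[\mathfrak m]^2$ or $2\mathfrak m^2=\mathfrak m^2$, then $\operatorname{seq}(\mathfrak m)\le\operatorname{fin}(\mathfrak m)$.

Since $I\le S$, **Diagram C is refutable in ZF**, and the list in [4] is complete.

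A *pattern* is a linear ordering, with ties allowed, of $\mathfrak m,U,Q,F,I,S,P$.

**Theorem B.** Each of the following 39 patterns is consistent, relative to ZF.

| | Conditions | Number of patterns |
|---|---|---|
| (a) | $\mathfrak m<U<Q<F<I<S$, with $F<P$ and $P\ne I,S$ | 3 |
| (b) | $\mathfrak m<Q<I<S\le F<P$, with $\mathfrak m<U\le F$ | 14 |
| (c) | $\mathfrak m=Q=I=S\le U\le F<P$ | 4 |
| (d) | $\mathfrak m<Q\le I=S\le F<P$, with $\mathfrak m<U\le F$ | 16 |
| (e) | $\mathfrak m<U\le F<Q<I=S<P$ | 2 |

ZF refutes every other pattern, except possibly
$$\mathfrak m<U<Q<F<I=S<P.\tag{?}$$

I do not decide (?). However, deleting any one of $Q,F,I,S$ from (?) leaves a restriction of a listed pattern. So the classification is complete for every sublist omitting one of these four, including the five cardinals of [2] and the four of [4]. It is also complete for strict orderings of all seven: **exactly seven are consistent**, three in (a) and four in (b).

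Theorem A rests on a result about group actions. We write $G_x$ for a point stabilizer and $G_X$ for a setwise stabilizer.

**Theorem C (ZFC).** There is a function $b:\omega\to\omega$ with the following property. Let $G$ act on $\Omega$, and suppose there is an equivariant injection $\Omega^2\to[\Omega]^2$ or $2\times\Omega^2\to\Omega^2$. Then the pointwise stabilizer of any $n$ points equals $G_X$ for some $X\subseteq\Omega$ with $|X|\le b(n)$.

## 2. Theorem C implies Theorem A

**Lemma 1 (ZF, standard).** If $A$ has finite subsets $A_0\subsetneq A_1\subsetneq\cdots$, then $\aleph_0F=F$.

*Proof.* Put $D_k=A_{k+1}\setminus A_k$. For finite $X$, let $t$ be least such that $X$ misses every $D_k$ with $k\ge t$. Send $(e,X)$ to $X\cup D_{2^e(2t+1)}$. The last $D_k$ meeting the image determines $e$ and then $X$. ∎

Fix an injection $A^2\to[A]^2$ or $2\times A^2\to A^2$. By counting, no nonempty finite subset of $A$ is closed under it. Closing a singleton step by step therefore gives a chain as in Lemma 1. So it suffices to inject $\operatorname{seq}(A)$ into $\omega\times\operatorname{fin}(A)$.

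Let $\mathfrak A$ be the structure on $A$ whose finitely many relations describe the injection.

**Claim.** For every tuple $\bar a$ there are formulas $\varphi(z,\bar x)$ and $\psi(\bar x)$ such that $X=\varphi(\mathfrak A,\bar a)$ is finite, and $\bar a$ is the only tuple $\bar c$ with $\psi(\bar c)$ and $\varphi(\mathfrak A,\bar c)=X$.

The theory $T$ of $(\mathfrak A,\bar a)$ is coded by a subset of $\omega$. In $L[T]$, which satisfies ZFC, take an $\omega$-saturated, strongly $\omega$-homogeneous model $(\mathfrak M,\bar a')$ of $T$. Theorem C for $G=\operatorname{Aut}(\mathfrak M)$ gives a finite $X'$ with $G_{X'}=G_{\bar a'}$.

By homogeneity, the type over $\bar a'$ of a point of $X'$ is realized only in $X'$. By saturation, the same holds for some formula in that type. The disjunction $\varphi(z,\bar a')$ of these formulas defines $X'$.

Suppose $\bar c$ has the type of $\bar a'$ and $\varphi(\mathfrak M,\bar c)=X'$. An automorphism taking $\bar a'$ to $\bar c$ preserves $X'$, so $\bar c=\bar a'$. By saturation, one formula $\psi$ of the type suffices for this conclusion. The size of $X'$ and this uniqueness are expressed by sentences of $T$, so they hold in $(\mathfrak A,\bar a)$. This proves the claim.

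Now send $\bar a$ to $(e,X)$, where $e$ is the least code of a suitable triple (length, $\varphi,\psi$). This is the required injection. ∎

## 3. Theorem C: reduction to finitely many bases

The first count in the next proof is the familiar "motion" argument; see [5].

**Lemma 2.** For every $b\in\omega$ there is $b'\in\omega$ with the following property. Let $G$ act on $\Omega$ and let $H\le G$. Suppose that infinitely many $d\in\Omega$ admit a set $X_d$ with $|X_d|\le b$ and $G_d\cap G_{X_d}=H$. Then $H=G_X$ for some $X$ with $|X|\le b'$.

*Proof.* Put
$$\kappa=((b+1)N)^{b+1},\qquad k=\lfloor\log_2\kappa\rfloor+1,\qquad \lambda=4+2\log_2\kappa,$$
where $N$ is so large that $k\lambda<N$. Let $b'=(b+1)N$.

We may assume $d\notin X_d$. Apply the $\Delta$-system lemma to the sets $X_d\cup\{d\}$, and discard those $d$ lying in the root. We obtain pairwise disjoint $H$-invariant sets $R$, $Z_j$, $\{d_j\}$ $(j<N)$ such that, for each $j$,
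$$H=G_R\cap G_{Z_j}\cap G_{d_j}.\tag{1}$$
Call the nonempty sets among $Z_j,\{d_j\}$ the *pieces of index $j$*. Let $Y$ be the union of $R$ and all pieces, so $|Y|\le b'$. Suppose no subset of $Y$ has stabilizer $H$.

*Step 1.* Let $\Lambda$ be a set of more than $\lambda$ indices. We find $g\in G$, a set $\Lambda'\subseteq\Lambda$ with $|\Lambda\setminus\Lambda'|\le\lambda$, and a union $W$ of pieces indexed in $\Lambda\setminus\Lambda'$, such that $g$ preserves $R\cup W$ and every piece indexed in $\Lambda'$, but not $R$.

Let $q$ be the number of pieces indexed in $\Lambda$, and fix $j\in\Lambda$. At least $2^{q-2}$ unions of $R$ with such pieces contain $Z_j\cup\{d_j\}$. Each is preserved by some element outside $H$. These elements map $R\cup Z_j\cup\{d_j\}$ into $Y$, so by (1) they lie in at most $\kappa$ left cosets of $H$. Hence one $g\notin H$ preserves at least $2^{q-2}/\kappa$ of the unions.

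Suppose $g$ fails to preserve exactly $\nu$ of the $q$ pieces. Each such piece contains a point $x$ with $gx$ outside the piece. Its inclusion in a $g$-invariant union is therefore either forced, forbidden, or tied to the inclusion of another piece. So $g$ preserves at most $2^{q-\nu/2}$ unions, whence $\nu\le\lambda$.

Let $\Lambda'$ consist of the indices in $\Lambda$ all of whose pieces $g$ preserves. It is nonempty, so $gR\ne R$ by (1). Removing its pieces from a $g$-invariant union gives $R\cup W$.

*Step 2.* Iterate Step 1 $k$ times. We obtain $g_1,\dots,g_k$ and disjoint $H$-invariant sets $W_1,\dots,W_k\subseteq Y\setminus R$. Each $g_i$ preserves $R\cup W_i$ and every $W_l$ with $l>i$, but not $R$. Moreover, all the $g_i$ preserve the pieces of one common index.

For $J=\{i_1<\dots<i_t\}\subseteq\{1,\dots,k\}$ put $u_J=g_{i_1}\cdots g_{i_t}$. By (1), the set $u_JR$ determines the coset $u_JH$. It is contained in $R\cup\bigcup_{i\in J}W_i$. If $J\neq\emptyset$, it meets $W_i$ for $i=\max J$, so it determines this $i$. The coset then determines
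$$u_J(R\cup W_i)\setminus W_i=u_{J\setminus\{i\}}R.$$
By induction, $u_JR$ determines $J$. Hence $2^k\le|Y|^{|R|}\le\kappa$, a contradiction. ∎

We prove Theorem C by induction on $n$. The cases $n\le1$ are trivial. Let $n\ge2$, and let $H$ be the pointwise stabilizer of $n$ points but not of fewer. A *base* is an $n$-tuple whose pointwise stabilizer is $H$.

If there are infinitely many bases, then infinitely many points $d$ occur in bases. The induction hypothesis for each such $G_d$ lets us apply Lemma 2 with $b=b(n-1)$.

So assume there are finitely many bases. Equivariant injections preserve stabilizers. An equivariant injection $2\times\Omega^2\to\Omega^2$, applied to the first two entries, would thus inject two copies of the set of bases into itself. Hence we have an equivariant injection
$$f:\Omega^2\to[\Omega]^2.$$
For $n=2$, take $X=f(a_1,a_2)$, where $(a_1,a_2)$ is a base. For $n\ge3$, the next section finds $X$ with $|X|\le3n$, completing the induction.

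## 4. Theorem C: finitely many bases

### 4.1 Blocks

Let $\Phi$ be the set of $H$-fixed points. Minimality of $n$ gives:

**(M)** The pointwise stabilizer of $k$ points of $\Phi$ fixes at most $k$ entries of any base.

Otherwise we could replace those entries by the $k$ points and obtain a shorter tuple with stabilizer $H$.

A *block* is an $H$-orbit of size two. For $x,y\in\Phi$, the set $f(x,y)$ has stabilizer $G_x\cap G_y$, and it is either a block or a subset of $\Phi$.

Let $(a_1,\dots,a_n)$ be a base and $i\ne j$. If $f(a_i,a_j)=\{u,v\}\subseteq\Phi$, then replacing $(a_i,a_j)$ by $(u,v)$ or by $(v,u)$ gives a base.

Call a block $B$ *tight* for $\{i,j\}$ if $G_B=G_{a_i}\cap G_{a_j}$. More generally, say that $B$ *lies over* $\{i,j\}$ if $G_B$ is the pointwise stabilizer of two points of $\Phi$ and there is a chain
$$G_{a_i}\cap G_{a_j}=K_0\ge K_1\ge\dots\ge K_t=G_B,\qquad [K_l:K_{l+1}]\le2.\tag{2}$$

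**Some block lies over every pair.** Start with $(a_i,a_j)$ and $(a_j,a_i)$. Whenever $(x,y)$ has been obtained and $f(x,y)=\{u,v\}\subseteq\Phi$, add $(u,v)$ and $(v,u)$. Every pair obtained can replace $(a_i,a_j)$ in the base, so there are finitely many. They yield only half as many unordered pairs. Since $f$ is injective, it sends one of them to a block, and this block lies over $\{i,j\}$.

**Obtaining tight blocks.** Fix a set $J$ of coordinates, and consider the bases that agree with a given base outside $J$. For distinct $i,j\in J$, at most half of them have $f(a_i,a_j)\subseteq\Phi$. Indeed, each such base yields two bases by replacement, and different ones yield different bases. By averaging, in some base $f(a_i,a_j)$ is a block for at least half of the ordered pairs of distinct $i,j\in J$.

For $|J|=2$, this gives a tight block. For $|J|=3$, it gives one of the following:

- **(α)** One pair in $J$ has at least two tight blocks, and another has at least one.
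- **(β)** Each pair in $J$ has exactly one tight block.

In case (β), no element of $N_G(H)$ swaps two entries indexed in $J$. Such an element would preserve their unique tight block, and hence fix both entries.

These properties depend only on the entries indexed in $J$. So we can arrange them simultaneously for disjoint sets $J$.

### 4.2 The set $X$

We use a graph on $\{1,\dots,n\}$. For $n=3$ it is the triangle, and the vertices $1,2$ are called *inner*. For $n\ge4$ it is the path $1,2,\dots,n$, and $2,\dots,n-1$ are inner.

For even $n$, choose the base so that $\{1,2\},\{3,4\},\dots$ have tight blocks.

For odd $n\ge5$, arrange (α) or (β) on the middle three vertices. Order these so that both middle edges have tight blocks and, in case (α), one middle edge has two. Pair the remaining vertices consecutively, working outwards, and arrange tight blocks for these pairs. Only the end vertices can remain unpaired.

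For every edge $e$ choose a block $B_e$ over $e$, tight wherever this was arranged. Call $e$ tight if $B_e$ is. For $n\ge4$, **every inner vertex lies on a tight edge**, so the non-tight edges are pairwise disjoint. Put
$$X=\{a_j:j\text{ inner}\}\cup\bigcup_eB_e.$$

**(Ind)** Let $\mathcal E$ be a set of edges (a single edge if $n=3$), let $J$ be a set of vertices, and put $V=J\cup\bigcup\mathcal E$. Then $\bigcap_{e\in\mathcal E}G_{B_e}\cap\bigcap_{j\in J}G_{a_j}$ fixes $a_k$ if and only if $k\in V$.

Indeed, this group fixes the entries indexed in $V$. It is also the pointwise stabilizer of at most $|V|$ points of $\Phi$: for each non-tight $e\in\mathcal E$, replace its two entries by two points with pointwise stabilizer $G_{B_e}$. Now apply (M).

In particular, the blocks $B_e$ are distinct, hence disjoint. Put $L=G_X$. Then $H\le L$, and $H$ contains the kernel of the action of $L$ on $X$. We show that $L=H$ for a suitable choice of blocks.

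### 4.3 We can arrange $N_L(H)=H$

An element of $N_L(H)$ permutes the $H$-orbits in $X$ and preserves the incidence relation $G_{B_e}\le G_{a_j}$. By (Ind), the incidence graph is a path, alternating between blocks and points, with blocks at both ends. An element acting trivially on this path lies in $H$. It remains to exclude a reversal.

If $n$ is even or $n=3$, a reversal preserves the middle block. It therefore fixes the two adjacent points, which is absurd.

Let $n\ge5$ be odd. A reversal swaps the two outer entries of the middle triple, which is impossible in case (β). In case (α), use the two tight blocks on one middle edge to obtain two versions of $X$. Suppose both have reversals, say $g$ and $g'$. These agree on the inner points and on the two end blocks, so $g^{-1}g'\in H$. But they send the other middle block to different blocks, a contradiction. Choose a version without a reversal.

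### 4.4 An element of odd order

Suppose $L\ne H$. Let $\bar H<\bar L$ be the finite groups induced on $X$. The group $\bar H$ is an elementary abelian 2-group. It is self-normalizing, hence a Sylow 2-subgroup. Burnside's theorem says that a Sylow subgroup contained in the centre of its normalizer has a normal complement. So $\bar L$ has a nontrivial normal subgroup $O$ of odd order.

Take a prime $p$ dividing $|O|$. The number of Sylow $p$-subgroups of $O$ is odd, so $\bar H$ normalizes one of them. Its central elements of order dividing $p$ form a nonzero $\mathbb F_p$-space, on which $\bar H$ acts diagonalizably with eigenvalues $\pm1$. Lift a common eigenvector to $r\in L$.

On $X$, the element $r$ has order $p$, and each element of $H$ commutes with it or inverts it. Some $\tau\in H$ inverts it, because $N_L(H)=H$. Also $r^p\in H$.

Let $\Delta=\{j:ra_j\ne a_j\}$, which is nonempty. We have
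$$rB_e\ne B_e\iff e\cap\Delta\ne\emptyset.$$
For the nontrivial direction, use (2): if $r\in K_l$, then $r^2,r^p\in K_{l+1}$, so $r\in K_{l+1}$. Call the edges meeting $\Delta$ *moved*.

Every $\langle H,r\rangle$-orbit in $X$ on which $r$ acts nontrivially consists of one or two $r$-cycles.

- A one-cycle orbit has odd size, so it contains an $H$-fixed point $a_l$. Its blocks are the sets $\{r^ta_l,r^{-t}a_l\}$ with $t\not\equiv0\pmod p$. There is exactly one such orbit for each inner $l\in\Delta$.
- A two-cycle orbit consists of $p$ blocks, each meeting both cycles.

Let $s$ count the inner vertices in $\Delta$, let $w$ count the two-cycle orbits, and let $\mu$ count the moved edges. The shape of the graph gives
$$s<\mu=s(p-1)/2+pw\le2s+2.\tag{3}$$
Thus $w\ge1$ if $p=3$, whereas $w=0$ and $s\ge1$ if $p\ge5$.

### 4.5 Four rules

Let $t\not\equiv0\pmod p$. For inner $j\in\Delta$, let $c_j^t$ be the edge whose block is $\{r^ta_j,r^{-t}a_j\}$. These edges are distinct, except that $c_j^t=c_j^{-t}$. For $j\notin\Delta$, put $c_j^t=\{j\}$. In either case call $j$ *visible*. Call an edge $\{j,k\}$ *special at $j$* if it is tight, $j\in\Delta$ is inner, and $k\notin\Delta$.

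Let $K(e,t)$ be the stabilizer in $G$ of $\{r^tB_e,r^{-t}B_e\}$. Since $G_{B_e}$ fixes $a_j$ for $j\in e$, the group $K(e,t)$ preserves $\{r^ta_j,r^{-t}a_j\}$. Consequently,
$$K(e,t)\text{ fixes }a_i\text{ whenever }j\in e\text{ is visible and }i\in c_j^t.\tag{4}$$
Conversely, if $e=\{j,k\}$ is special at $j$, then
$$G_{a_k}\cap G_{B_{c_j^t}}\le K(e,t).\tag{5}$$
Indeed, the left side permutes the two ordered pairs $r^{\pm t}(a_j,a_k)$. By tightness it permutes the two sets $r^{\pm t}B_e$.

Suppose $e=c_l^t$ with $l\in\Delta$ inner. Then $r^{\pm t}B_e=\{a_l,r^{\pm2t}a_l\}$, so $K(e,t)=G_{a_l}\cap G_{B_{c_l^{2t}}}$. By (Ind), (4) and (5):

**(R1)** For every visible $j\in c_l^t$, we have $c_j^t\subseteq\{l\}\cup c_l^{2t}$.

**(R2)** If $c_l^t=\{j,k\}$ is special at $j$, then $\{l\}\cup c_l^{2t}\subseteq\{k\}\cup c_j^t$.

Now let $p=3$ and $n\ge4$, and write $c_j=c_j^1=c_j^2$. Let $d,d',d''$ be the edges of a two-cycle orbit, in any order. Call a vertex *stray for $d$* if it lies in $c_j$ for some visible $j\in d$, but not in $d'\cup d''$.

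**(R3)** At most one vertex is stray for $d$.

**(R4)** If $d=\{j,k\}$ is special at $j$, then $d''\subseteq\{k\}\cup c_j\cup d'$.

To prove these, note that $rB_d$ and $r^{-1}B_d$ partition $B_{d'}\cup B_{d''}$. They are exchanged by $\tau$, so neither is a block. They therefore form one of the two perfect matchings between $B_{d'}$ and $B_{d''}$.

Put $K'=G_{B_{d'}}\cap G_{B_{d''}}$. Then $K'\cap K(d,1)$ has index at most two in $K'$. If $i$ is stray, this subgroup fixes $a_i$ by (4), whereas $K'$ does not. So the subgroup equals $K'\cap G_{a_i}$, and (Ind) rules out a second stray vertex. This proves (R3).

For (R4), the group $G_{a_k}\cap G_{B_{c_j}}\cap G_{B_{d'}}$ preserves $B_{d''}$ by (5). Apply (Ind).

### 4.6 The contradiction

**Case $n=3$.** If $p=3$, then (3) gives $s=0$ and $\mu=3$. But $s=0$ means that $\{1,2\}$ is not moved.

If $p\ge5$, then $s=1$. Let $l\in\Delta$ be inner. The two edges at $l$ are $c_l^t$ and $c_l^{t'}$ for some $t'\not\equiv\pm t$. By (R1), $c_l^t\subseteq\{l\}\cup c_l^{2t}$. Since $c_l^t\ne c_l^{2t}$, we get $l\notin c_l^{2t}$. Likewise $l\notin c_l^{2t'}$. But only one edge of the triangle avoids $l$.

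**Case $n\ge4$, $p\ge5$.** Every moved edge has the form $c_l^t$.

No two adjacent inner vertices $j,k$ both lie in $\Delta$. Otherwise, write $\{j,k\}=c_l^t$. By (R1), the three distinct edges $c_j^t,c_k^t,c_l^{2t}$ would lie within a set of three vertices, which is impossible in a path.

Take an inner $j\in\Delta$ and any inner neighbour $k$, so $k\notin\Delta$. Let $k'$ be the other neighbour of $k$, and write $\{j,k\}=c_l^t$. Applying (R1) to $k$ twice gives
$$c_l^{2t}=\{k,k'\},\qquad c_l^{4t}=\{j,k\}.$$
Hence $k'\in\Delta$ and $p=5$.

Suppose $k'$ is inner. By (R1), $c_j^t$ is an edge within $\{l,k,k'\}$ other than $\{k,k'\}$. It cannot be $\{l,k'\}$, as both are inner vertices in $\Delta$. So it is $\{l,k\}$, and $l=j$. Symmetrically $l=k'$, which is absurd.

Thus, for every inner neighbour $k$ of $j$, the vertex $k'$ is an end vertex lying in $\Delta$. This forces $n=4$, or $n=5$ and $j=3$. In both cases $s=1$ and all $n-1$ edges are moved. But (3) gives $\mu=2$.

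**Case $n\ge4$, $p=3$.** Let $l\in\Delta$ be inner. We first prove two facts.

*(i) The ends of $c_l$ are not both inner vertices in $\Delta$.* Suppose $c_l=\{j,k\}$ is a counterexample. If $l=j$, then (R1) gives $c_k=c_l$, which is false; similarly $l\neq k$. So $c_j,c_k,c_l$ are three distinct edges within $\{l,j,k\}$, which is impossible.

*(ii) If $l\notin c_l$, then $c_l$ is an end edge.* Otherwise $c_l=\{j,k\}$ with both ends inner and, by (i), $j\in\Delta$ and $k\notin\Delta$. By (R1) and (i), $c_j=\{l,k\}$. The situation is now symmetric in $j$ and $l$. One of the two edges at $k$ is tight, say $c_l$. Then (R2) gives $j\in\{k,l\}$, which is false.

Call an inner $l\in\Delta$ *exceptional* if $l\notin c_l$. By (ii), at most two vertices are exceptional. Every other visible vertex $j$ lies in $c_j$.

Take a two-cycle orbit, with edges $e,e',e''$ from left to right. None of these edges has the form $c_l$.

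*(iii) The edge $e$ has an invisible or exceptional end, and so does $e''$.* Suppose $e=\{i,i+1\}$ has neither. Then $i$ is stray for $e$. If $i\in\Delta$, then $c_i=\{i-1,i\}$, and $i-1$ is also stray. Otherwise $i+1\in\Delta$ and $c_{i+1}=\{i+1,i+2\}$, so $i+1$ is also stray. Both contradict (R3). The argument for $e''$ is symmetric.

*(iv) None of $e,e',e''$ has an exceptional end.* Suppose $j$ is one, with $c_j=\{1,2\}$ by symmetry. For any of the three edges containing $j$, the vertex $1$ is stray, so $2$ must lie on another of them. Hence $e=\{2,3\}$ and $j\notin e$.

By (iii), $e$ has an exceptional end $j'$, and necessarily $c_{j'}=\{n-1,n\}$. So $n$ is stray for $e$. Now (R1) gives $c_2\subseteq\{j,1,2\}$, so $j'\ne2$. Thus $2$ is not exceptional, and it is a second stray vertex for $e$. This contradicts (R3).

By (iii) and (iv), $e=\{1,2\}$ and $e''=\{n-1,n\}$. Write $e'=\{j,k\}$ with $j\in\Delta$. Then $c_j=\{i,j\}$ is the other edge at $j$, so $j$ is stray for $e'$. If $k$ were in $\Delta$, it would be stray for the same reason. So $k\notin\Delta$, and (R3) gives $i,k\in e\cup e''$.

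Neither $c_j$ nor $e'$ is an end edge, so $\{i,k\}=\{2,n-1\}$. Hence $n=5$ and $j=3$. The middle edge $e'$ is tight, so (R4) gives $\{4,5\}\subseteq\{1,2,3,4\}$, a contradiction.

Therefore $L=H$. This proves Theorem C, and with it Theorem A. ∎

## 5. Theorem B: the excluded patterns

For infinite $\mathfrak m$, the inequalities $\mathfrak m\le U\le F$ and $\mathfrak m\le Q\le I\le S\le\aleph_0I$ are elementary. We use the following published ZF results:

- $F<P$, $I\ne P$ and $S\ne P$ ([1]; [2, §5]).
- If $\aleph_0\le\mathfrak m$, then $P\not\le S$ ([2, §9]).
- If $F\le Q$, then $\aleph_0\le\mathfrak m$ ([4, Lemma 1]).

Also, $I\le F$ implies $S\le F$. Indeed, a finite set with at least two elements has more injective sequences than subsets. Closing such a set step by step under the injection gives a chain as in Lemma 1. Hence $S\le\aleph_0I\le F$.

Assume the seven cardinals are pairwise comparable.

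**Suppose $\aleph_0\not\le\mathfrak m$.** An injective $\omega$-sequence of injective sequences would yield an injective $\omega$-sequence in $A$. So $I$ is Dedekind finite, whereas $S$ is not. The natural non-surjective injections now give $\mathfrak m<U$ and $\mathfrak m<Q<I<S$. Moreover $Q<F$.

If $I\le F$, we are in (b). Otherwise $F<I$, so Theorem A gives $U<Q$, and we are in (a).

**Suppose $\aleph_0\le\mathfrak m$.** Then $\mathfrak m+\aleph_0=\mathfrak m$, so $\aleph_0I\le I$ and $I=S$. By comparability, $P$ is strictly largest.

If $U=\mathfrak m$, then $\aleph_0\mathfrak m\le[\mathfrak m+\aleph_0]^2=\mathfrak m$, and so $Q\le[2\mathfrak m]^2=\mathfrak m$. If $Q=\mathfrak m$, iterated pairing gives $S\le\aleph_0\mathfrak m\le Q=\mathfrak m$, which is (c).

So let $\mathfrak m<U,Q$. If $S\le F$, we are in (d). Suppose $F<S$. Since $2F=F$ and $2S=S$, the two parts of Theorem A give $U<Q$, $Q\ne F$ and $Q\ne S$. This leaves (e) and (?). ∎

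## 6. Theorem B: the models

By the Jech–Sochor embedding theorem, as stated in [2, §6], it suffices to give permutation models. Sections 6.1 and 6.2 use finite supports.

### 6.1 The patterns (a)

Let $A$ be infinite, Dedekind finite and linearly ordered. Increasing enumeration gives $U<Q$ and $F<I$. Fix a five-element set $C\subseteq A$. Send $(x,y)$ to $\{x,y\}$ if $x\le y$, and to $\{x,y\}\mathbin{\triangle}C$ otherwise. This shows $Q\le F$. Hence $\mathfrak m<U<Q<F<I<S$.

The atoms of the ordered Mostowski model form such a set with $P<I$ [2, §7.2]. The atoms of the model $\mathcal V_c$ form such a set with $I<P<S$ [2, §7.4].

For $S<P$, take atoms $\omega\times\mathbb Q$, ordered lexicographically. Use the order automorphisms preserving each $\{k\}\times\mathbb Q$. The atoms are Dedekind finite, and $(k,X)\mapsto(\{k\}\times\mathbb Q)\mathbin{\triangle}X$ shows that $S\le\aleph_0F\le P$.

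### 6.2 The patterns (b)

In both constructions below, the pointwise stabilizer of a finite set fixes only finitely many atoms. So the atoms are Dedekind finite, and it remains to locate $U$ and $F$.

**The ten patterns with $U<S$.** Let $D=\{2^k:k\in\omega\}$ or $D=\{2^k9^l:k,l\in\omega\}$. Let $\mathbb Z$ act on atoms forming a finite number $n_d\ge1$ of cycles of each length $d\in D$. Put $n_d=3$ for odd $d\in D$.

All orbits of pairs and of sequences have lengths in $D$. Let $u(d),q(d),i(d)$ count the orbits of length $d$ on two-element sets, ordered pairs and injective sequences. Only antipodal points of a cycle can be swapped. Therefore
$$u(d)=v(d)+n_{2d},$$
where $v(d)\ge1$ counts the orbits of length $d$ of non-antipodal two-element sets.

The numbers $v(d),q(d),i(d)$ are finite and depend only on the $n_{d'}$ with $d'\mid d$. Counting diagonal pairs and sequences of length three, respectively, gives
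$$q(d)\ge2v(d)+1\ge v(d)+2,\qquad i(d)\ge q(d)+2.$$
Fix one of the five expressions
$$q(d)-1,\quad q(d),\quad q(d)+1,\quad i(d),\quad i(d)+1.$$
We can choose $n_{2d}\ge1$ recursively so that $u(d)$ equals this expression for all $d\in D$.

Matching orbits gives equivariant injections. The cardinals $U,Q,I$ are Dedekind finite, so the non-surjective injections among them give strict inequalities. We obtain, respectively,
$$U<Q,\quad U=Q,\quad Q<U<I,\quad U=I,\quad I<U.$$

Sequences have infinitely many orbits of each length in $D$. Finite sets have infinitely many orbits of each length dividing a member of $D$, and no others. Thus $U<S\le F$, and $S=F$ for the first choice of $D$.

For the second choice, suppose an injection witnessing $F\le S$ is $e\mathbb Z$-equivariant, with $e\in D$. It sends a set of period $3e$ to a sequence of some period $d\in D$ with $\operatorname{lcm}(d,e)=3e$. This is impossible, since $3e\notin D$. So $S<F$.

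**The four patterns with $S\le U$.** Let $V=(\mathbb Z/2)^\omega$. The *depth* of $W\le V$ is the least $k$ such that $W$ contains all vectors vanishing below $k$. Let $\mathcal W$ consist either of all subgroups of finite depth, or of those of even finite depth. Let $D=\{1\}$ or $D=\{9^l:l\in\omega\}$. Let $V\times\mathbb Z$ act on the atoms
$$\bigsqcup_{W\in\mathcal W,\ d\in D}(V/W)\times(\mathbb Z/d).$$
The stabilizers are exactly the following groups $W\times d\mathbb Z$, each occurring on infinitely many orbits:

- for sequences, $W\in\mathcal W$ and $d\in D$;
- for two-element sets, $W$ of finite depth and $d\in D$;
- for finite sets, $W$ of finite depth and $d$ dividing a member of $D$.

The first list is correct because it is closed under intersection. No other groups occur in the other two lists, because $V/W$ and $\mathbb Z/d$ have coprime orders. To realize a given $W$, put $W'=\{v\in W:v(k)=0\}$ for any large odd $k$. Then $W'\in\mathcal W$ has index two in $W$. Use the sets $(W/W')\times(d\mathbb Z/d'\mathbb Z)$ with $d\mid d'\in D$.

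Hence $S\le U\le F$. We have $S=U$ for the first choice of $\mathcal W$, and $U=F$ for the first choice of $D$. For the second choices, the respective inequalities are strict. Indeed, let $K$ be the pointwise stabilizer of a finite support. The smaller list is closed under intersection with $K$, while the larger list contains a subgroup of $K$ outside the smaller list. So there is no $K$-equivariant injection in the reverse direction.

### 6.3 The patterns (c), (d) and (e)

Regard $\mathfrak m,U,Q,S,F$ as operations on sets. Each such operation $\mathsf X$ satisfies $\mathsf X(B)\cap\mathsf X(C)=\mathsf X(B\cap C)$.

A *test action* is a group action on a countable set $\Omega$ with infinitely many fixed points. It *satisfies* $\mathsf X\le\mathsf Y$ if there is an equivariant injection $\mathsf X(\Omega)\to\mathsf Y(\Omega)$. The next lemma abstracts the homogeneous-structure method of [4].

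**Lemma 3.** Let $\Sigma$ be a set of inequalities between these five operations. Some permutation model has a cardinal $\mathfrak m\ge\aleph_0$ satisfying $\Sigma$ and $S\le P$, with the following property. Every inequality that fails in some test action satisfying $\Sigma$ also fails for $\mathfrak m$.

*Proof.* Assume CH in the ground model. A *structure* is an infinite set $B$ with a relation $E\subseteq\operatorname{seq}(B)\times B$ and an injection $h:\mathsf X(B)\to\mathsf Y(B)$ for each inequality in $\Sigma$. Write $C\sqsubseteq B$ if $C$ carries the restricted structure and, for each $h$, we have $h(x)\in\mathsf Y(C)$ exactly when $x\in\mathsf X(C)$.

Partial injections can be completed in $\omega$ steps, by assigning to each missing argument a value made of new points. Applied to a union, this amalgamates any two countable extensions of $C$ disjointly over $C$.

Fix a countable structure $C_0$. By CH and amalgamation, a chain of length $\omega_1$ produces $A\sqsupseteq C_0$ with the following extension property. Whenever $C_0\sqsubseteq C\sqsubseteq A$ and $C\sqsubseteq B$ with $B$ countable, $B$ is isomorphic over $C$ to some $B'\sqsubseteq A$. Every countable subset of $A$ lies in such a $C$. By back-and-forth, isomorphisms over $C_0$ between such countable substructures extend to automorphisms of $A$.

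Take atoms $A$, the group $\operatorname{Aut}(A/C_0)$, and countable supports. Then $\aleph_0\le\mathfrak m$, and $\Sigma$ holds. The extension property makes $s\mapsto\{z:E(s,z)\}$ injective, so $S\le P$.

Suppose an injection $j:\mathsf X(A)\to\mathsf Y(A)$ has countable support $C$, where $C_0\sqsubseteq C\sqsubseteq A$. Let $(G,\Omega)$ be a test action satisfying $\Sigma$. Identify $C$ with a coinfinite subset of the fixed points of $\Omega$.

Redefine the injections witnessing $\Sigma$ on $G$-fixed arguments. On arguments over $C$, use the injections of $C$. Send the other fixed arguments injectively to fixed values not over $C$. Keep the relation $E$ of $C$. Now $C\sqsubseteq\Omega$, and $G$ acts by automorphisms over $C$. We may assume $\Omega\sqsubseteq A$.

For $x\in\mathsf X(\Omega)$, choose a countable $B$ with $\Omega\sqsubseteq B\sqsubseteq A$ and $j(x)\in\mathsf Y(B)$. Disjoint amalgamation gives an automorphism $\pi$ over $\Omega$ with $B\cap\pi B=\Omega$. Since $\pi$ fixes $j(x)$, we get $j(x)\in\mathsf Y(\Omega)$. Every element of $G$ extends to an automorphism over $C$. So $j$ restricts to an equivariant injection $\mathsf X(\Omega)\to\mathsf Y(\Omega)$. ∎

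We use three kinds of test action.

For finite $D\ni1$, let $\Omega_D$ be the $\mathbb Z$-set with countably infinitely many cycles of each length in $D$. Every orbit length that occurs does so infinitely often. The lengths are:

- for $Q$, the least common multiples of two members of $D$;
- for $U$, those for $Q$ and the halves of even members of $D$;
- for $S$, all least common multiples of members of $D$;
- for $F$, all divisors of $\operatorname{lcm}D$.

Let $\Omega'$ be $\mathbb Q$ under the maps $x\mapsto\pm x+c$. Let $\Omega''$ be three points under the full symmetric group. Add countably infinitely many fixed points to each. In both actions, every relevant stabilizer is the whole group, a subgroup of order two (these are all conjugate), or trivial. The numbers of orbits of these three types are:

| | $\mathfrak m$ | $U$ | $Q$ | $S$ | $F$ |
|---|---|---|---|---|---|
| $\Omega'$ | ∞, 1, 0 | ∞, ∞, 0 | ∞, ∞, ∞ | ∞, ∞, ∞ | ∞, ∞, ∞ |
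| $\Omega''$ | ∞, 1, 0 | ∞, ∞, 0 | ∞, ∞, 1 | ∞, ∞, ∞ | ∞, ∞, 0 |

Given a pattern in (c), (d) or (e), let $\Sigma$ consist of all inequalities $\mathsf X\le\mathsf Y$ that it asserts among the five operations.

In (c) and (d), each strict step cuts the five operations into a lower and an upper part. The lower part is one of the following six sets. In each case, the indicated action satisfies $\Sigma$ and keeps that step strict.

| Lower part | Test action | Order in the action |
|---|---|---|
| $\mathfrak m$ | $\Omega_{\{1,2,3\}}$ | $\mathfrak m<U=Q=S=F$ |
| $\mathfrak m,U$ | $\Omega'$ | $\mathfrak m<U<Q=S=F$ |
| $\mathfrak m,Q$ | $\Omega_{\{1,2,3,4,5,60\}}$ | $\mathfrak m<Q<U=S=F$ |
| $\mathfrak m,U,Q$ | $\Omega_{\{1,2,3,5\}}$ | $\mathfrak m<U=Q<S=F$ |
| $\mathfrak m,Q,S$ | $\Omega_{\{1,4\}}$ | $\mathfrak m=Q=S<U=F$ |
| $\mathfrak m,U,Q,S$ | $\Omega_{\{1,9\}}$ | $\mathfrak m=U=Q=S<F$ |

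Rows two to four occur only in (d), where $\Sigma$ contains neither $U\le\mathfrak m$ nor $Q\le\mathfrak m$.

For (e), use $\Omega''$, whose order is $\mathfrak m<U=F<Q<S$. If the pattern has $U<F$, use $\Omega'$ as well.

Lemma 3 now realizes the required order of the five operations. Since $\aleph_0\le\mathfrak m$ and $S\le P$, we also have $I=S<P$ and $F<P$. This completes the proof of Theorem B. ∎
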